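\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Fock}{{\textstyle\bigwedge^\infty}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bd}{\mathbf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\tu}{\widetilde u}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\soc}{soc}

\begin{document}

\title[Vertical strips and the basic representation]
{Vertical strips and the basic representation of the double
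Ringel--Hall algebra of a cyclic quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deng and Xiao proved that the $q$-deformed Fock space $\bigwedge^\infty$ is
the basic representation $L(\Lambda_0)$ of the double Ringel--Hall algebra of
a cyclic quiver. We give a short elementary proof. The semisimple generators
act on partitions by removing and adding vertical strips. We check the
commutation relation between these operators one diagonal at a time, and we
obtain the module structure and the isomorphism together from this relation.
Neither $q$-wedges nor the centre of the Hall algebra are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta_n$ be the cyclic quiver with $n\geq2$ vertices. Its Ringel--Hall
algebra $\cH$ was studied by Ringel \cite{R}, who found the positive part of
$\mathbf U_v(\widehat{\mathfrak{sl}}_n)$ inside it. By results of Schiffmann
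\cite{Sch} and Hubery \cite{Hub}, one obtains all of $\cH$ by adjoining
infinitely many central elements. Green's comultiplication \cite{Gr} leads to
a Drinfeld double $\cD(n)$ of $\cH$, which is a form of quantum affine
$\mathfrak{gl}_n$; see \cite{X,DDF}.

The Fock space $\Fock$ has a basis indexed by partitions. Hayashi \cite{Hay}
and Misra and Miwa \cite{MM} made it a
$\mathbf U_v(\widehat{\mathfrak{sl}}_n)$-module, and Kashiwara, Miwa and Stern
\cite{KMS} constructed a commuting Heisenberg algebra by means of $q$-wedges.
Varagnolo and Vasserot \cite{VV} let the whole negative half of $\cD(n)$ act
on $\Fock$. Deng and Xiao \cite[\S6 and Th.~7.3]{DX} then defined an action of
the positive half and proved that \emph{the two actions together make $\Fock$
a $\cD(n)$-module, isomorphic to the basic representation $L(\Lambda_0)$}.

The proof in \cite{DX} starts from a presentation of $\cD(n)$ which rests on
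the results of Schiffmann and Hubery. It passes to semi-infinite $q$-wedges,
identifies the central elements with the Heisenberg operators, and quotes the
commutators of these from \cite{KMS}. The isomorphism is then derived using
the degeneration order on representations of $\Delta_n$ and the highest weight
theory of quantum generalized Kac--Moody algebras.

Our aim is to prove the same theorem without any of these tools. We work with
the semisimple generators of $\cD(n)$, which act by removing and adding
vertical strips. The only substantial computation is the verification of the
commutation relation between the two kinds of operators, and it comes down to
the relation between removing and adding a single box. The relations inside
each half of $\cD(n)$ never have to be checked. They follow because a simple
highest weight module is determined by the commutation relation. Thus the
construction of the module and of the isomorphism (Theorem~\ref{main}) uses
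only the definition of $\cD(n)$ and elementary facts about partitions, and it
yields the actions of Hayashi and of Varagnolo and Vasserot as by-products.
Two formulas from \cite{VV} are quoted at the end, in order to recognize our
action as the one written down in \cite{DX} (Corollary~\ref{original}).

Several ingredients are borrowed. The operators are those of \cite{VV,DX}.
That the semisimple elements generate $\cH$, and that $\Fock$ is cyclic over
the negative half, was shown in \cite{VV}; we include short proofs. Commutator
formulas for semisimple generators appear in \cite[\S2.6]{DDF}. The method of
exchanging ordered products of box operators through local relations is due to
Fomin \cite{Fom}, and Lam \cite{Lam} used related ideas to prove the Heisenberg
relation for ribbon operators on $\Fock$. Our interpolation also resembles the
train argument for transfer matrices \cite{Bax}. The last step is the familiar
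diagonal argument of Lie theory, as in \cite[\S14.2]{Hum}. The contribution of
this note is the direct proof of Proposition~\ref{key} and the observation
that this proposition suffices.

Section 2 recalls $\cD(n)$ and derives the commutation relation for its
semisimple generators. In Section 3 we introduce the strip operators and show
that they act irreducibly. Section 4 proves that they satisfy the commutation
relation, and Section 5 deduces the theorem.

\section{The double Ringel--Hall algebra and its semisimple generators}

In this section we fix conventions, which agree with those of \cite{DX}, and
prove the two facts about $\cD(n)$ that will be needed. All algebras and
modules are over $\Q(v)$.

The quiver $\Delta_n$ has vertex set $I=\Z/n\Z$ and arrows $i\to i+1$. For
$\alpha,\beta\in\Z I$ put $|\alpha|=\sum_i\alpha_i$ and
\begin{equation}\label{euler}
\lr{\alpha,\beta}=\sum_i\alpha_i(\beta_i-\beta_{i+1}),\qquad
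(\alpha,\beta)=\lr{\alpha,\beta}+\lr{\beta,\alpha}.
\end{equation}
Inside these forms and in subscripts of $K$, a representation stands for its
dimension vector. The algebra $\cH$ has a basis $u_M$ indexed by the
isoclasses of finite dimensional nilpotent representations of $\Delta_n$, and
$$u_Mu_N=v^{\lr{M,N}}\sum_X\varphi^X_{M,N}\,u_X .$$
Here $\varphi^X_{M,N}$ is the polynomial which, over a field with $v^2$
elements, counts the submodules $Y\subseteq X$ with $Y\cong N$ and
$X/Y\cong M$. Likewise $a_M$ counts the automorphisms of $M$. For
$\alpha\in\N I$, let $S_\alpha$ be the semisimple representation of dimension
vector $\alpha$, and set
$\tu_\alpha=v^{\sum_i\alpha_i(\alpha_i-1)}u_{S_\alpha}$.

\begin{lem}[{\cite[Prop.~3.5]{VV}}]\label{generation}
The elements $\tu_\alpha$, $\alpha\in\N I$, generate $\cH$.
\end{lem}

\begin{proof}
Let $M\neq0$ and $S=\soc M$. If $u_X$ occurs in $u_{M/S}u_S$, then $X$ has a
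submodule $Y\cong S$ with $X/Y\cong M/S$, and $Y\subseteq\soc X$. If
$Y=\soc X$, then $X\cong M$. Indeed, $X$ is a direct sum of uniserial modules;
the quotient $X/\soc X$ determines the summands of length at least $2$, and
$\soc X$ then determines the others. Since $\varphi^M_{M/S,S}=1$, we get
$u_{M/S}u_S=v^{\lr{M/S,S}}u_M$ modulo terms $u_X$ with larger socle. Now use
induction on $\dim M$ and, for fixed $\dim M$, downward induction on
$\dim\soc M$.
\end{proof}

We recall the reduced double $\cD(n)=\cD^-\otimes\cD^0\otimes\cD^+$ from
\cite{X} and \cite[\S2.1]{DDF}. There are isomorphisms $\cH\to\cD^+$ and
$\cH^{\rm op}\to\cD^-$, written $x\mapsto x^\pm$. The algebra $\cD^0$ is the
group algebra of $\Z I$ with basis $K_\alpha$, and
$K_\alpha u_M^\pm=v^{\pm(\alpha,M)}u_M^\pm K_\alpha$. With
$g^X_{M,N}=v^{\lr{M,N}}\varphi^X_{M,N}a_Ma_N/a_X$, the comultiplication and
the pairing of the two halves are given by
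$$\Delta(u_X^+)=\sum_{M,N}g^X_{M,N}\,u_N^+\otimes u_M^+K_N,\qquad
\Delta(u_X^-)=\sum_{M,N}g^X_{M,N}\,u_N^-K_{-M}\otimes u_M^-,$$
$$\psi(K_\alpha u_M^+,K_\beta u_N^-)
=\delta_{M,N}\,v^{(\alpha,\beta)-\lr{M,M}+2\dim M}/a_M .$$
For $x\in\cD^0\cD^+$ and $y\in\cD^0\cD^-$ one has, in Sweedler's notation,
\begin{equation}\label{double}
\sum\psi(x_1,y_1)\,y_2x_2=\sum\psi(x_2,y_2)\,x_1y_1 .
\end{equation}
For $\gamma\in\N I$ put
\begin{equation}\label{psi}
\psi_\gamma=\psi(\tu_\gamma^+,\tu_\gamma^-)
=v^{-\lr{\gamma,\gamma}}\prod_{i\in I}\prod_{s=1}^{\gamma_i}(1-v^{-2s})^{-1}.
\end{equation}
The second equality holds because
$a_{S_\gamma}=\prod_i|{\rm GL}_{\gamma_i}(v^2)|$.

\begin{lem}\label{relation}
The elements $E_\alpha=\tu^+_\alpha$, $F_\alpha=\tu^-_\alpha$ and $K_\gamma$
satisfy, for all $\alpha,\beta\in\N I$,
\begin{equation}\tag{R}\label{R}
\sum_\gamma\psi_\gamma\,v^{c(\gamma)}F_{\beta-\gamma}E_{\alpha-\gamma}K_\gamma
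=\sum_\gamma\psi_\gamma\,v^{-c(\gamma)}E_{\alpha-\gamma}F_{\beta-\gamma}K_{-\gamma},
\end{equation}
where $c(\gamma)=\lr{\alpha-\gamma,\gamma}-\lr{\gamma,\beta-\gamma}$ and
$\gamma$ runs over the elements of $\N I$ with
$\alpha-\gamma,\beta-\gamma\in\N I$.
\end{lem}

\begin{proof}
Submodules and quotients of $S_\alpha$ are semisimple. If $\alpha=\xi+\zeta$,
then counting subspaces gives
$g^{S_\alpha}_{S_\zeta,S_\xi}=v^{\lr{\zeta,\xi}-2\sum_i\xi_i\zeta_i}$. Hence
$$\Delta(E_\alpha)=\sum_{\xi+\zeta=\alpha}v^{\lr{\zeta,\xi}}
E_\xi\otimes E_\zeta K_\xi,\qquad
\Delta(F_\beta)=\sum_{\xi+\zeta=\beta}v^{\lr{\zeta,\xi}}
F_\xi K_{-\zeta}\otimes F_\zeta .$$
Moreover,
$\psi(E_\gamma,F_\gamma K_{-\zeta})=\psi(E_\gamma K_\zeta,F_\gamma)
=v^{-(\gamma,\zeta)}\psi_\gamma$. Substituting $x=E_\alpha$ and $y=F_\beta$ in
\eqref{double} gives \eqref{R}.
\end{proof}

Grade $\cD(n)$ by $\deg u_M^\pm=\mp\dim M$ and $\deg K_\alpha=0$. The Verma
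module $M(\Lambda_0)$ is the free $\cD^-$-module on a vector $\eta$ of degree
$0$ such that $u_M^+\eta=0$ for $M\neq0$ and $K_\alpha\eta=v^{\alpha_0}\eta$.
The \emph{basic representation} $L(\Lambda_0)$ is its quotient by the largest
proper graded submodule. Thus $L(\Lambda_0)=\cD^-\eta$, and every nonzero
graded submodule of $L(\Lambda_0)$ contains $\eta$. We shall see that
$L(\Lambda_0)$ is also simple as an ungraded module, so it is the irreducible
quotient of $M(\Lambda_0)$ considered in \cite{DX}.

\section{The Fock space I: vertical strip operators}

In this section we define operators $E_\alpha$, $F_\alpha$, $K_\gamma$ on the
Fock space and show that they have no nontrivial invariant subspace.

Let $\eps_j$, $j\in\Z$, be the unit vectors in $\Z^\Z$. The formulas
\eqref{euler}, with $i$ running over $\Z$, make sense for two sequences in
$\Z^\Z$ as soon as one of them has finite support. For a finitely supported
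sequence $\ba$, define $\bar\ba\in\Z I$ and $\ba',\ba''\in\Z^\Z$ by
$$\bar a_i=\sum_{j\in i}a_j,\qquad a'_j=\sum_{k>0}a_{j-kn},\qquad
a''_j=\sum_{k>0}a_{j+kn}.$$
For $\gamma\in\Z I$, let $\hat\gamma=(\gamma_j)_{j\in\Z}$ be the corresponding
$n$-periodic sequence. Since $\lr{-,-}$ is invariant under translation, for
finitely supported $\ba,\bb$ we have
\begin{equation}\label{adjoint}
\begin{gathered}
\lr{\ba',\bb}=\lr{\ba,\bb''},\qquad\lr{\ba'',\bb}=\lr{\ba,\bb'},\\
\lr{\ba,\hat\gamma}=\lr{\bar\ba,\gamma},\qquad
\lr{\hat\gamma,\bb}=\lr{\gamma,\bar\bb}.
\end{gathered}
\end{equation}
In particular, $(\ba'',\bb)=(\ba,\bb')$.

The Fock space $\Fock$ has basis $\ket\lambda$, where $\lambda$ runs over all
partitions, and it is graded by the size $|\lambda|$. The box in row $r$ and
column $s$ has content $s-r$. The operator $f_j$ adds a box of content $j$ and
$e_j$ removes one; the result is $0$ if this cannot be done. Let
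$n_j(\lambda)$ be the number of addable boxes of content $j$ minus the number
of removable ones, and put $\wt_\lambda(x)=\sum_jn_j(\lambda)x_j$ for
$x\in\Z^\Z$. We have:
\begin{itemize}
\item[(P1)] $n_j(\lambda)\in\{0,\pm1\}$. The vector $f_j\ket\lambda$ is
nonzero exactly when $n_j(\lambda)=1$, and then
$e_jf_j\ket\lambda=\ket\lambda$. The vector $e_j\ket\lambda$ is nonzero
exactly when $n_j(\lambda)=-1$, and then $f_je_j\ket\lambda=\ket\lambda$.
\item[(P2)] $e_if_j=f_je_i$ for $i\neq j$.
\item[(P3)] Adding (removing) a box of content $j$ decreases (increases)
$\wt_\lambda(x)$ by $(\eps_j,x)$.
\end{itemize}
To see these, put beads at the integers $\lambda_r-r+1$, $r\geq1$. Then $f_j$
moves a bead from $j$ to a vacant place $j+1$, $e_j$ moves it back, and
$n_j(\lambda)$ is the number of beads at $j$ minus the number at $j+1$. For
$|i-j|=1$ both sides of (P2) vanish.

Let $\cS$ be the set of finitely supported sequences in $\{0,1\}^\Z$. If
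$\ba\in\cS$ has support $j_1<\dots<j_r$, put
$$e_\ba=e_{j_r}\cdots e_{j_1},\qquad f_\ba=f_{j_1}\cdots f_{j_r}.$$
Each of the equalities $f_\ba\ket\nu=\ket\lambda$ and
$e_\ba\ket\lambda=\ket\nu$ says that $\lambda/\nu$ is a vertical strip (at
most one box in each row) with contents $j_1,\dots,j_r$. In this case we call
$\bar\ba$ the \emph{type} of the strip. For $\alpha\in\N I$ and
$\gamma\in\Z I$ define
\begin{equation}\label{operators}
\begin{aligned}
E_\alpha\ket\lambda&=\sum_{\ba\in\cS,\ \bar\ba=\alpha}
v^{\lr{\ba',\ba}+\wt_\lambda(\ba'')}\,e_\ba\ket\lambda,\\
F_\alpha\ket\lambda&=\sum_{\ba\in\cS,\ \bar\ba=\alpha}
v^{\lr{\ba',\ba}-\wt_\lambda(\ba')}\,f_\ba\ket\lambda,
\qquad\quad K_\gamma\ket\lambda=v^{\wt_\lambda(\hat\gamma)}\ket\lambda .
\end{aligned}
\end{equation}
So $E_\alpha$ removes, and $F_\alpha$ adds, a vertical strip of type $\alpha$
in all possible ways, each with a power of $v$ as coefficient. By (P3) and
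\eqref{adjoint}, $K_\gamma F_\beta=v^{-(\gamma,\beta)}F_\beta K_\gamma$. Also
$K_\gamma\ket\emptyset=v^{\gamma_0}\ket\emptyset$, and
$E_\alpha\ket\emptyset=0$ for $\alpha\neq0$.

\begin{lem}\label{simple}
{\rm(1)} The vectors $F_{\beta_1}\cdots F_{\beta_k}\ket\emptyset$ span $\Fock$.

{\rm(2)} A nonzero subspace of $\Fock$ which is stable under all $E_\alpha$
contains $\ket\emptyset$.
\end{lem}

\begin{proof}
Let $\lambda$ have exactly $r\geq1$ rows, let
$\nu=(\lambda_1-1,\dots,\lambda_r-1)$, and let $\alpha$ be the type of
$\lambda/\nu$. Then $\lambda$ is the only partition with at most $r$ rows that
arises from $\nu$ by adding a vertical strip of $r$ boxes.

(1) It follows that $F_\alpha\ket\nu$ is a nonzero multiple of $\ket\lambda$
plus a combination of partitions of the same size with more than $r$ rows. Use
induction on $|\lambda|$ and, for fixed $|\lambda|$, downward induction on $r$.

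(2) Let $y\notin\Q(v)\ket\emptyset$, and choose $\lambda$ with the most rows
among the partitions occurring in $y$. Then only $\ket\lambda$ contributes to
the coefficient of $\ket\nu$ in $E_\alpha y$, so $E_\alpha y\neq0$. As
$E_\alpha$ lowers the degree, repeating this step leads to a nonzero multiple
of $\ket\emptyset$.
\end{proof}

\section{The Fock space II: the commutation relation}

In this section we prove \eqref{R} on $\Fock$. We pass from one side to the
other by exchanging $e_m$ and $f_m$ for one content $m$ at a time.

\begin{prop}\label{key}
The operators \eqref{operators} satisfy \eqref{R}.
\end{prop}

\begin{proof}
Fix $\alpha,\beta$ and a partition $\lambda$. Let $\cT$ be the set of triples
$t=(\ba,\bb,\gamma)\in\cS\times\cS\times\N I$ with $\bar\ba+\gamma=\alpha$ and
$\bar\bb+\gamma=\beta$. To such a triple attach the integer
$$w_t=\lr{\ba',\ba}+\lr{\bb',\bb}-(\ba,\bb')+\wt_\lambda(\ba''-\bb')$$
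and the linear form $\phi_t(x)=\wt_\lambda(x)+\lr{\ba,x}-\lr{x,\bb}$ on
$\Z^\Z$. Explicitly, $\phi_t(x)=\sum_j\phi_jx_j$ with
\begin{equation}\label{phi}
\phi_j=n_j(\lambda)+a_j-a_{j-1}-b_j+b_{j+1}.
\end{equation}
By (P3) and the equality $(\ba'',\bb)=(\ba,\bb')$, the term
$f_\bb e_\ba\ket\lambda$ of $F_{\beta-\gamma}E_{\alpha-\gamma}\ket\lambda$ and
the term $e_\ba f_\bb\ket\lambda$ of
$E_{\alpha-\gamma}F_{\beta-\gamma}\ket\lambda$ both have coefficient
$v^{w_t}$. By \eqref{adjoint},
$c(\gamma)+\wt_\lambda(\hat\gamma)=\phi_t(\hat\gamma)$. So we must show that
\begin{equation}\label{goal}
\sum_{t\in\cT}\psi_\gamma\,v^{w_t+\phi_t(\hat\gamma)}f_\bb e_\ba\ket\lambda
=\sum_{t\in\cT}\psi_\gamma\,v^{w_t-\phi_t(\hat\gamma)}e_\ba f_\bb\ket\lambda .
\end{equation}

\smallskip\noindent\emph{Step 1: interpolation.}
Write $e_\ba^{<m}$ for the subproduct of $e_\ba$ formed by the factors with
index $<m$, and similarly for the other inequalities and for $f_\bb$. For
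$m\in\Z$ put
$$T_m=\sum_{t\in\cT}\psi_\gamma\,
v^{\,w_t+\sum_{j<m}\gamma_j\phi_j-\sum_{j\geq m}\gamma_j\phi_j}\,
f_\bb^{<m}\,e_\ba^{\geq m}\,f_\bb^{\geq m}\,e_\ba^{<m}\ket\lambda .$$
Every partition met in these products has at most $N=|\lambda|+|\beta|$ boxes.
Hence a term vanishes unless $\ba$ and $\bb$ are supported in the open
interval $(-N,N)$, and in that case $\phi_j=0$ for $|j|>N$. Thus the sums are
finite, $T_{N+1}$ is the left side of \eqref{goal}, and $T_{-N}$ is the right
side. It remains to prove $T_m=T_{m+1}$ for a fixed $m$.

\smallskip\noindent\emph{Step 2: isolating the content $m$.}
Put
$$P_t=f_\bb^{<m}e_\ba^{>m},\qquad y_t=f_\bb^{>m}e_\ba^{<m}\ket\lambda,\qquad
s_t=\sum_{j<m}\gamma_j\phi_j-\sum_{j>m}\gamma_j\phi_j,$$
and $C_t=\psi_\gamma v^{w_t+s_t}$. By (P2), the terms of $T_m$ and $T_{m+1}$
indexed by $t$ are, respectively,
\begin{equation}\label{terms}
C_t\,v^{-\gamma_m\phi_m}P_t\,e_m^{a_m}f_m^{b_m}\,y_t
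\qquad\text{and}\qquad
C_t\,v^{\gamma_m\phi_m}P_t\,f_m^{b_m}e_m^{a_m}\,y_t .
\end{equation}
We may disregard the triples with $y_t=0$. For the others $y_t=\ket\mu$ for a
partition $\mu$, and (P3) and \eqref{phi} give
$$p:=n_m(\mu)=n_m(\lambda)-a_{m-1}+b_{m+1},\qquad \phi_m=p+a_m-b_m .$$
If $a_m\neq b_m$, then by (P1) both terms in \eqref{terms} vanish unless
$p=b_m-a_m$, that is, unless $\phi_m=0$. So the two terms are equal. They are
also equal if $a_m=b_m=\gamma_m=0$. With $\eps=\eps_m$, the remaining triples
fall into pairs
$$t=(\ba,\bb,\gamma),\qquad t^*=(\ba+\eps,\ \bb+\eps,\ \gamma-\bar\eps),
\qquad\text{where } a_m=b_m=0,\ \ g:=\gamma_m>0 .$$
The two members of a pair have the same $P_t$, the same $y_t$, and the same
$\phi_m=p$.

\smallskip\noindent\emph{Step 3: comparing the coefficients in a pair.}
Since $n\geq2$, the sequences $\eps'$ and $\eps''$ vanish at $m$ and $m\pm1$,
so $\lr{\eps',\eps}=\lr{\eps,\eps'}=0$. Expanding and using \eqref{adjoint},
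we find
\begin{align*}
w_{t^*}-w_t
&=\lr{\ba',\eps}-\lr{\ba,\eps'}+\lr{\eps',\bb}-\lr{\eps,\bb'}
+\wt_\lambda(\eps''-\eps')\\
&=\phi_t(\eps''-\eps').
\end{align*}
In passing from $t$ to $t^*$, the sequence $\hat\gamma$ decreases by
$\eps''+\eps+\eps'$. By \eqref{phi}, $\phi_{m-1}$ increases by $1$,
$\phi_{m+1}$ decreases by $1$, and the other $\phi_j$ do not change. Therefore
$$s_{t^*}-s_t=-\phi_t(\eps''-\eps')+\gamma_{m-1}+\gamma_{m+1}.$$
Finally, \eqref{psi} gives
$$\psi_{\gamma-\bar\eps}/\psi_\gamma=v^{(\gamma,\bar\eps)-1}(1-v^{-2g})
=v^{g-1-\gamma_{m-1}-\gamma_{m+1}}(v^g-v^{-g}).$$
Together these three formulas show that
$$C_{t^*}=v^{g-1}(v^g-v^{-g})\,C_t .$$

\smallskip\noindent\emph{Step 4: one box.}
By \eqref{terms}, the pair $\{t,t^*\}$ contributes equally to $T_m$ and
$T_{m+1}$ provided that
\begin{multline*}
\bigl(v^{-gp}+v^{(g-1)(1-p)}(v^g-v^{-g})\,e_mf_m\bigr)\ket\mu\\
=\bigl(v^{gp}+v^{(g-1)(1+p)}(v^g-v^{-g})\,f_me_m\bigr)\ket\mu .
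\end{multline*}
By (P1), both sides equal $v^g\ket\mu$ if $p=\pm1$, and both equal $\ket\mu$
if $p=0$. Hence $T_m=T_{m+1}$.
\end{proof}

\section{Identification with the basic representation}

In this section we prove the theorem of Deng and Xiao. We first state it in
terms of the semisimple generators and then put it in its original form.

\begin{thm}\label{main}
There is a unique $\cD(n)$-module structure on $\Fock$ in which
$\tu_\alpha^+$, $\tu_\alpha^-$ and $K_\gamma$ act as the operators $E_\alpha$,
$F_\alpha$ and $K_\gamma$ of \eqref{operators}. This module is simple, and
there is an isomorphism of $\cD(n)$-modules
$$L(\Lambda_0)\longrightarrow\Fock,\qquad\eta\longmapsto\ket\emptyset .$$
\end{thm}

\begin{proof}
Write $L=L(\Lambda_0)$. Let $E_\alpha$, $F_\alpha$, $K_\gamma$ act on the
graded space $L\oplus\Fock$, through $\tu_\alpha^+$, $\tu_\alpha^-$,
$K_\gamma$ on the first summand and through \eqref{operators} on the second.
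By Lemma~\ref{relation} and Proposition~\ref{key}, these operators satisfy
\eqref{R}. Put $\xi=(\eta,\ket\emptyset)$, and let $W$ be the span of all
vectors $F_{\beta_1}\cdots F_{\beta_k}\xi$. Then
$W=\bigoplus_{d\geq0}W_d$ is graded, $W_0=\Q(v)\xi$, and $W$ is stable under
the $F_\beta$. It is also stable under the $K_\gamma$, because the spanning
vectors are eigenvectors.

We show by induction on $d$ that $E_\alpha W_d\subseteq W$ for all $\alpha$.
This is clear for $d=0$. For $d>0$, the space $W_d$ is spanned by vectors
$F_\beta y$ with $\beta\neq0$ and $y\in W_{d-|\beta|}$. By \eqref{R},
$E_\alpha F_\beta y$ is a linear combination of the vectors
$$F_{\beta-\gamma}E_{\alpha-\gamma}K_\gamma y
\qquad\text{and}\qquad
E_{\alpha-\gamma}F_{\beta-\gamma}K_{-\gamma}y\quad(\gamma\neq0).$$
In each of them $E_{\alpha-\gamma}$ is applied to an element of $W$ of degree
less than $d$. So they all lie in $W$.

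By Lemma~\ref{generation}, $W\cap L$ is now a graded submodule of $L$. It does
not contain $\eta$, since $W_0=\Q(v)\xi$, so it is zero. In the same way,
$W\cap\Fock$ is stable under all $E_\alpha$ and does not contain
$\ket\emptyset$, so it is zero by Lemma~\ref{simple}(2). On the other hand,
$W$ projects onto $L$ by Lemma~\ref{generation} and onto $\Fock$ by
Lemma~\ref{simple}(1). Therefore $W$ is the graph of a linear bijection
$L\to\Fock$ which sends $\eta$ to $\ket\emptyset$ and commutes with all
$E_\alpha$, $F_\alpha$, $K_\gamma$.

Transporting the module structure of $L$ along this bijection gives the
required structure on $\Fock$. It is unique by Lemma~\ref{generation} and
simple by Lemma~\ref{simple}.
\end{proof}

In \cite{VV,DX} the action is described by means of the Hall algebra
$\cH_\infty$ of the quiver with vertex set $\Z$ and arrows $j\to j+1$. This is
the positive part of $\mathbf U_v(\mathfrak{sl}_\infty)$, with generators
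$u_j$. The standard action of $\mathbf U_v(\mathfrak{sl}_\infty)$ on $\Fock$
\cite[\S4.2]{VV} gives a homomorphism $z\mapsto z^+$ and an anti-homomorphism
$z\mapsto z^-$ from $\cH_\infty$ to ${\rm End}(\Fock)$, with $u_j^+=e_j$ and
$u_j^-=f_j$.

For each finitely supported $\bd\in\N^\Z$, Varagnolo and Vasserot define a
linear map $\Gamma_\bd$ (their $\gamma_d$) from the part of $\cH$ of dimension
vector $\bar\bd$ to the part of $\cH_\infty$ of dimension vector $\bd$. We
extend it by zero to the other parts of $\cH$. The Remark and the Proposition
in \cite[\S6.1]{VV} state that
\begin{align}
\Gamma_\bd(\tu_{\bar\bd})
&=v^{\lr{\bd',\bd}}\,\cdots u_1^{(d_1)}u_0^{(d_0)}u_{-1}^{(d_{-1})}\cdots,
\label{V1}\\
\Gamma_\bd(xy)
&=\sum_{\ba+\bb=\bd}v^{(\ba,\bb')}\,\Gamma_\ba(x)\Gamma_\bb(y),\label{V2}
\end{align}
where $u_j^{(k)}$ is a divided power. (To match the conventions of \cite{VV},
reverse the product and replace $v$ by $v^{-1}$.) The actions of the two
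halves in \cite[\S6]{DX} are defined, for $x\in\cH$, by
\begin{equation}\label{DXaction}
\begin{aligned}
x^+\cdot\ket\lambda
&=\sum_\bd v^{\wt_\lambda(\bd'')}\,\Gamma_\bd(x)^+\ket\lambda,\\
x^-\cdot\ket\lambda
&=\sum_\bd v^{-\wt_\lambda(\bd')}\,\Gamma_\bd(x)^-\ket\lambda,
\end{aligned}
\end{equation}
with $K_\gamma$ acting as in \eqref{operators}. The second formula is that of
\cite[\S6.2]{VV}. Only finitely many terms of each sum are nonzero.

\begin{cor}[{\cite[\S6 and Th.~7.3]{DX}}]\label{original}
The formulas \eqref{DXaction} define a $\cD(n)$-module structure on $\Fock$,
and $\eta\mapsto\ket\emptyset$ induces an isomorphism of $\cD(n)$-modules
$L(\Lambda_0)\cong\Fock$.
\end{cor}

\begin{proof}
Denote the operators on the right of \eqref{DXaction} by $\rho^\pm(x)$. By
(P3) and the equality $(\ba'',\bb)=(\ba,\bb')$,
\begin{align*}
\rho^+(x)\rho^+(y)\ket\lambda
&=\sum_{\ba,\bb}v^{\wt_\lambda(\ba''+\bb'')+(\ba,\bb')}
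\bigl(\Gamma_\ba(x)\Gamma_\bb(y)\bigr)^+\ket\lambda,\\
\rho^-(y)\rho^-(x)\ket\lambda
&=\sum_{\ba,\bb}v^{-\wt_\lambda(\ba'+\bb')+(\ba,\bb')}
\bigl(\Gamma_\ba(x)\Gamma_\bb(y)\bigr)^-\ket\lambda .
\end{align*}
By \eqref{V2}, these are $\rho^+(xy)\ket\lambda$ and $\rho^-(xy)\ket\lambda$.
Since $e_j^2=f_j^2=0$, formula \eqref{V1} gives
$\rho^+(\tu_\alpha)=E_\alpha$ and $\rho^-(\tu_\alpha)=F_\alpha$. By
Lemma~\ref{generation}, $\rho^\pm(x)$ is therefore the action of $x^\pm$ in
the module of Theorem~\ref{main}, for every $x\in\cH$.
\end{proof}

\begin{rem}
For $|\alpha|=1$ the formulas \eqref{operators} are those of Hayashi, Misra
and Miwa, so the module of Theorem~\ref{main} extends their action. The
applications made in \cite{DX}, to the Kashiwara--Miwa--Stern decomposition
and to canonical bases, need further input and are not reconsidered here.
\end{rem}

\end{document}
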